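\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\hyP}{\mathbb{P}}
\newcommand{\hyD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dy}{\,\mathrm{d}y}

\title{Why Is the Identifiability Condition Tight?\\
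A Short Proof for Treatment Effects Beyond Unconfoundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Kalavasis, Mamali, Mehrotra, and Zampetakis (COLT 2025) found one condition that characterizes when the \emph{average treatment effect} (ATE) and the \emph{average treatment effect on the treated} (ATT) can be identified, assuming neither unconfoundedness nor overlap. Most of their proof is spent on necessity. They prescribe two observational studies through their marginals, check that these marginals are consistent, compare the censored densities, and then handle ATT in two cases.

We give a short, self-contained proof of both characterizations in full generality. For necessity, we take one study and redraw the control outcome of each treated unit. The result is a study because it is a tuple of random variables, and it yields the same data because no observed value has changed. Both effects are shifted by this one operation, so ATT needs no case analysis. The same operation also describes the identified set when the condition fails.
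\end{abstract}

\section{Introduction}\label{sec:intro}

To learn whether a treatment works, one would like to see the same individual both with and without it. Data never allow this, so every causal conclusion rests on assumptions about the outcome that was not seen.

In the \emph{potential outcomes model} \cite{Ney23,Rub74}, a unit has covariates $X\in\R^d$, a treatment $T\in\{0,1\}$, and real outcomes $Y(0)$ and $Y(1)$. Only $(X,T,Y(T))$ is recorded. Two standard targets are
\begin{itemize}[leftmargin=15pt,itemsep=0pt]
\item[$\triangleright$] the \emph{average treatment effect} (ATE), $\tau=\E[Y(1)-Y(0)]$, and
\item[$\triangleright$] the \emph{average treatment effect on the treated} (ATT), $\gamma=\E[Y(1)-Y(0)\mid T{=}1]$.
\end{itemize}
The classical assumptions that identify them are unconfoundedness and overlap. Hidden confounders break the first, and deterministic assignment rules break the second. Cai, Kalavasis, Mamali, Mehrotra, and Zampetakis \cite{CKMMZ25} dispensed with both and gave a condition that is necessary and sufficient for identifying either effect. Their condition involves one potential outcome at a time, whereas both effects involve two. This suggests the following question.

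\begin{mdframed}[leftmargin=1.5cm,rightmargin=1.5cm]
\begin{center}
\emph{Is there one simple reason why an ambiguity in a single potential outcome\\ always makes both ATE and ATT non-identifiable?}
\end{center}
\end{mdframed}

\noindent There is. Such an ambiguity can always be realized by changing $Y(0)$ on the treated units and changing nothing else.

\subsection{Framework}\label{sec:framework}

We work in the framework of \cite{CKMMZ25}. An \emph{observational study} $\cD$ is a distribution of $(X,T,Y(0),Y(1))$. Its \emph{censored distribution} $\cC_\cD$ is the distribution of $(X,T,Y(T))$. For $t\in\{0,1\}$, let $\cP_t$ be the density of $(X,Y(t))$, and let
\[
p_t(x,y)=\Pr[T{=}t\mid X{=}x,\,Y(t){=}y]
\]
be the \emph{generalized propensity score}. We call $(p_0,\cP_0)$ the \emph{control arm} of $\cD$ and $(p_1,\cP_1)$ its \emph{treated arm}.

Assumptions are expressed by two arbitrary concept classes: a class $\hyP$ of functions $\R^d\times\R\to[0,1]$ and a class $\hyD$ of probability densities on $\R^d\times\R$. A study is \emph{realizable} if both of its arms lie in $\hyP\times\hyD$. A tuple $(p,\cP)$ is \emph{compatible} if it is the control arm of some realizable study. Exchanging the labels $0$ and $1$ swaps the arms, so both arms of a realizable study are compatible.

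\subsection{Main Results on Identification}\label{sec:results}

An effect is \emph{identifiable} if, on realizable studies, it is a function of $\cC_\cD$. Equivalently, any two realizable studies with the same censored distribution have the same effect. Write $\cP_X(x)=\int\cP(x,y)\dy$ for the covariate marginal of $\cP$.

\begin{condition}[Identifiability Condition \cite{CKMMZ25}]\label{cond:iden}
Every two compatible tuples $(p,\cP)$ and $(q,\cQ)$ satisfy at least one of the following:
\begin{enumerate}[itemsep=0pt]
\item $\E_\cP[y]=\E_\cQ[y]$;
\item $\cP_X\neq\cQ_X$;
\item $p(x,y)\cP(x,y)\neq q(x,y)\cQ(x,y)$ for some $(x,y)\in\supp(\cP_X)\times\R$.
\end{enumerate}
\end{condition}

We give a new proof of the following results, which are Theorems 1.1 and 1.2 of \cite{CKMMZ25}.

\begin{theorem}[Identification of ATE]\label{thm:ate}
For any classes $(\hyP,\hyD)$, ATE is identifiable if and only if Condition~\ref{cond:iden} holds.
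\end{theorem}

\begin{theorem}[Identification of ATT]\label{thm:att}
For any classes $(\hyP,\hyD)$, ATT is identifiable among the realizable studies with $\Pr[T{=}1]>0$ if and only if Condition~\ref{cond:iden} holds.
\end{theorem}

\paragraph{Discussion.}
Our sufficiency argument is a condensed form of the one in \cite[Section 3.1]{CKMMZ25}. The real simplification is in necessity. Like \cite[Section 3.2]{CKMMZ25}, we keep the treated arm and exchange the control arm. We do this on the random variables themselves, which removes three steps.
\begin{itemize}[leftmargin=15pt,itemsep=0pt]
\item[$\triangleright$] \emph{Validity.} The original proof computes the law of $(X,T)$ from each prescribed arm and checks that the answers agree. It leaves implicit the gluing of the two arms into a joint distribution. We exhibit the joint distribution, and the only calculation is the normalizing constant~\eqref{eq:w}.
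\item[$\triangleright$] \emph{Equality of the data.} The original proof derives both censored densities and compares them region by region. For us, the two studies have the same observed triple.
\item[$\triangleright$] \emph{The two cases for ATT.} The original proof builds two more studies when $\Pr[T{=}1]=0$. Our construction shows that this case never arises.
\end{itemize}
The proof uses no external results beyond elementary probability. In Appendix~\ref{app:ext}, we apply the same construction to identified sets and to the heterogeneous treatment effect. We do not revisit the estimation results of \cite{CKMMZ25}.

\subsection{Related Work}

\paragraph{Characterizations of Identifiability.}
The framework, the condition, and both theorems are due to \cite{CKMMZ25}, whose proof is the only earlier one that we know. Qiu, Kova\v{c}evi\'c, Huang, Spirtes, and Locatello \cite{QKHSL26} give a related characterization for unconfounded studies under selection bias. That is a different model, and their condition directly compares the ATEs of two candidate models.

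\paragraph{Missing Data.}
Changing unobserved values while holding the observed ones fixed is a classical idea. It underlies Manski's bounds \cite{Man90} and the models of equal fit of Molenberghs, Beunckens, Sotto, and Kenward \cite{MBSK08}. The closest antecedent of our construction is Tukey's factorization, which Franks, D'Amour, and Feller \cite{FDF20} apply to each arm of a study, building on Robins, Rotnitzky, and Scharfstein \cite{RRS00}. They obtain the density of the missing outcome by tilting the observed density with an odds ratio, under an outcome overlap assumption. When $q>0$, the density from which we redraw is exactly this tilt. We never divide by $q$, so we need no overlap. Our contribution is to show that this familiar device, applied once, gives the entire necessity proof for both effects.

\paragraph{Sensitivity Analysis.}
Dorn and Guo \cite{DG23} show that the sharp bounds for the two arms are simultaneously attainable in the marginal sensitivity model. They also use the standard identity~\eqref{eq:att} below. Qi and Xiong \cite{QX26} show that simultaneous attainment can fail across several environments when the restrictions involve both potential outcomes jointly. The classes $(\hyP,\hyD)$ restrict each arm separately, which is why redrawing preserves realizability.

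\section{Preliminaries}\label{sec:prelim}

All functions are measurable. Every $\cP\in\hyD$ has $\E_\cP|y|<\infty$, so that the means above are defined. As in \cite{CKMMZ25}, a density $\cP$ vanishes outside $\supp(\cP_X)\times\R$. For discrete variables, replace integrals by sums.

\paragraph{Arms and Censoring.}
We say that $Z$ \emph{has density $g$ on the event $B$} if $\Pr[\{Z\in A\}\cap B]=\int_A g$ for all measurable $A$. By the definition of conditional probability, $(p_t,\cP_t)$ is arm $t$ of a study exactly when
\begin{equation}\label{eq:arm}
(X,Y(t))\text{ has density }\ p_t\cP_t\ \text{ on }\{T{=}t\}\quad\text{and}\quad(1-p_t)\cP_t\ \text{ on }\{T{\neq}t\}.
\end{equation}
Thus $\cC_\cD$ is given by the pair of products $(p_0\cP_0,\,p_1\cP_1)$, and these determine the density of $X$:
\begin{equation}\label{eq:marginal}
(\cP_0)_X=(\cP_1)_X=\int(p_0\cP_0+p_1\cP_1)\dy.
\end{equation}

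\paragraph{Null Sets.}
There are two readings of the theorems in \cite{CKMMZ25}. In the \emph{pointwise} reading, which is their default, a study comes with fixed versions of its arms that satisfy~\eqref{eq:marginal} at every $x$, and the statistician sees the functions $p_t\cP_t$. In the \emph{almost everywhere} reading, functions that agree almost everywhere are identified, and Item 3 of Condition~\ref{cond:iden} asks for a set of positive measure. Our proof covers both. Fix either reading, and interpret equality of functions accordingly.

\begin{definition}[Matching]
Tuples $(p,\cP)$ and $(q,\cQ)$ \emph{match} if $\cP_X=\cQ_X$ and $p\cP=q\cQ$.
\end{definition}

\noindent Two tuples match exactly when Items 2 and 3 both fail. So Condition~\ref{cond:iden} says that \emph{matching compatible tuples have the same mean outcome}.

\section{Proofs of Characterizations}\label{sec:proofs}

We prove sufficiency in Section~\ref{sec:suff} and necessity in Section~\ref{sec:nec}, each time for both effects at once.

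\subsection{Condition~\ref{cond:iden} is Sufficient for Identification of ATE and ATT}\label{sec:suff}

\begin{claim}[Sufficiency]\label{claim:suff}
If Condition~\ref{cond:iden} holds, then realizable studies with the same censored distribution have the same ATE and, if $\Pr[T{=}1]>0$, the same ATT.
\end{claim}

\begin{proof}
Take two such studies and $t\in\{0,1\}$. They have the same product $p_t\cP_t$ and, by~\eqref{eq:marginal}, the same covariate marginal. So their arms with label $t$ match. These arms are compatible, so the studies agree on $\E[Y(t)]$, and hence on $\tau$. They also agree on $\gamma$, because $T\cdot(Y(1)-Y(0))=Y(T)-Y(0)$ gives
\begin{equation}\label{eq:att}
\gamma=\frac{\E[Y(T)]-\E[Y(0)]}{\Pr[T{=}1]},
\end{equation}
and the censored distribution determines $\E[Y(T)]$ and $\Pr[T{=}1]$.
\end{proof}

\subsection{Condition~\ref{cond:iden} is Necessary for Identification of ATE and ATT}\label{sec:nec}

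\begin{lemma}[Redrawing]\label{lem:redraw}
Let $(X,T,Y(0),Y(1))$ be a study with control arm $(p,\cP)$, and let $(q,\cQ)$ match $(p,\cP)$. There is a random variable $Y'(0)$, equal to $Y(0)$ on $\{T{=}0\}$, such that $(X,T,Y'(0),Y(1))$ is a study with control arm $(q,\cQ)$. Its treated arm and censored distribution are unchanged.
\end{lemma}

\begin{proof}
By~\eqref{eq:arm} and matching, the density of $X$ on $\{T{=}1\}$ is
\begin{equation}\label{eq:w}
w=\int(1-p)\cP\dy=\int(1-q)\cQ\dy.
\end{equation}
In particular, $0<w(X)<\infty$ almost surely on $\{T{=}1\}$. If $T=0$, set $Y'(0)=Y(0)$. If $T=1$, draw $Y'(0)$ from the probability density
\[
y\ \longmapsto\ \frac{(1-q(X,y))\,\cQ(X,y)}{w(X)}.
\]
Then $(X,Y'(0))$ has density $p\cP=q\cQ$ on $\{T{=}0\}$ and density $(1-q)\cQ$ on $\{T{=}1\}$. By~\eqref{eq:arm}, the new control arm is $(q,\cQ)$. We have not touched $X$, $T$, $Y(1)$, or the observed outcome.\footnote{For the pointwise reading, give the new study the version $(q,\cQ)$ and the old version of the treated arm. The control arm enters~\eqref{eq:marginal} and the censored density only through $\cP_X=\cQ_X$ and $p\cP=q\cQ$, so both are preserved at every point.}
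\end{proof}

\begin{claim}[Necessity]\label{claim:nec}
If Condition~\ref{cond:iden} fails, then there are two realizable studies with $\Pr[T{=}1]>0$ that have the same censored distribution, different ATEs, and different ATTs.
\end{claim}

\begin{proof}
Take matching compatible tuples $(p,\cP)$ and $(q,\cQ)$ with $\Delta=\E_\cQ[y]-\E_\cP[y]\neq0$. By compatibility, some realizable study $\cD$ has control arm $(p,\cP)$. Lemma~\ref{lem:redraw} turns it into a realizable study $\cD'$ with control arm $(q,\cQ)$ and the same censored distribution. The variable $Y'(0)-Y(0)$ has mean $\Delta\neq0$ and vanishes on $\{T{=}0\}$. Hence $\Pr[T{=}1]>0$, and
\[
\tau_\cD-\tau_{\cD'}=\Delta\neq0,\qquad\qquad
\gamma_\cD-\gamma_{\cD'}=\frac{\Delta}{\Pr[T{=}1]}\neq0.\qedhere
\]
\end{proof}

\noindent Claims~\ref{claim:suff} and~\ref{claim:nec} together prove Theorems~\ref{thm:ate} and~\ref{thm:att}.

\section{Conclusion}

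The characterization of \cite{CKMMZ25} rests on two facts. The data determine each arm up to matching, and any tuple matching the control arm can be reached by redrawing the control outcomes of the treated. A redraw moves ATE and ATT by proportional amounts, which explains why one condition governs both.

\appendix

\section{Identified Sets and the Heterogeneous Treatment Effect}\label{app:ext}

This section records two further consequences of Lemma~\ref{lem:redraw}. Neither is needed for the main theorems. The first describes what the data reveal whether or not Condition~\ref{cond:iden} holds.

\begin{proposition}[Identified Set]
Let $\cD$ be realizable, and let $F_t$ be the set of tuples in $\hyP\times\hyD$ that match its arm $t$. The pairs of arms of realizable studies with censored distribution $\cC_\cD$ are exactly the elements of $F_0\times F_1$. In particular, the values of ATE consistent with $\cC_\cD$ form the set
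\[
\bigl\{\E_{\cQ_1}[y]-\E_{\cQ_0}[y]\ :\ (q_0,\cQ_0)\in F_0,\ (q_1,\cQ_1)\in F_1\bigr\}.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:marginal}, studies with the same censored distribution have matching arms. Conversely, given an element of $F_0\times F_1$, apply Lemma~\ref{lem:redraw} to the control arm of $\cD$. Then apply it, with the labels exchanged, to the treated arm.
\end{proof}

The second concerns the heterogeneous treatment effect $\tau(x)=\E[Y(1)-Y(0)\mid X{=}x]$. We compare conditional expectations up to null sets of the covariate distribution.

\begin{proposition}[Identification of the Heterogeneous Treatment Effect]
The function $\tau(\cdot)$ is identifiable if and only if $\E_\cP[y\mid x]=\E_\cQ[y\mid x]$ for all matching compatible tuples $(p,\cP)$ and $(q,\cQ)$.
\end{proposition}

\begin{proof}
Realizable studies with the same censored distribution have matching compatible arms. Under the stated condition they agree on $\E[Y(t)\mid X{=}x]$ for both $t$, and hence on $\tau(\cdot)$. If the condition fails for $(p,\cP)$ and $(q,\cQ)$, apply Lemma~\ref{lem:redraw} to a realizable study with control arm $(p,\cP)$. This preserves realizability and the censored distribution, and it changes $\tau(x)$ by $\E_\cP[y\mid x]-\E_\cQ[y\mid x]$, which is not almost surely zero.
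\end{proof}

Appendix E of \cite{CKMMZ25} states this characterization with the stronger requirement $\cP=\cQ$ and omits the proof. That requirement is sufficient, but it is not necessary.

\begin{example}
Let $d=1$, $p(x,y)=\mathbf{1}\{x\le1/2\}$, $\hyP=\{p,1-p\}$, and $\hyD=\{\cP,\cQ\}$. Under both distributions, $x$ is uniform on $[0,1]$ and $y$ given $x$ is a centered Gaussian. Its variance is $1$, except that under $\cQ$ it is $2$ when $x>1/2$. Every realizable study has $\tau(\cdot)\equiv0$, so $\tau(\cdot)$ is identifiable. The tuples $(p,\cP)$ and $(p,\cQ)$ are compatible, as one sees by taking $T=\mathbf{1}\{X>1/2\}$ and $Y(1)=Y(0)$. They match, yet $\cP\neq\cQ$.
\end{example}

\end{document}
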